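\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assum}{Assumption}
\theoremstyle{remark}
\newtheorem*{rems*}{Remarks}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\La}{\Lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\lra}{\leftrightarrow}
\DeclareMathOperator{\rad}{rad}

\title[Sharp large deviations for the largest critical cluster]{Sharp large deviation asymptotics for the volume of the largest cluster in critical percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M_n$ be the volume of the largest critical percolation cluster in a box of side $n$, and let $\pi$ be the one-arm probability. In two dimensions Kiss determined the logarithm of the upper tail of $M_n$ up to constant factors. We find its asymptotics: there is a convex function $I$ such that $-\log\PP(M_n\ge\rho n^d)\sim n^dI(\rho)$ as soon as the right side tends to infinity, with $\rho$ bounded away from $1$. On the triangular lattice this gives the tail $\exp(-(\kappa+o(1))x^{96/5})$ for $M_n/n^2\pi(n)$. With recent estimates of Feng and of Guo, Li and Zeng as input, we prove the same asymptotic formula on $\ZZ^3$. In every dimension, and with no hypothesis, we give upper and lower bounds whose exponents agree up to a logarithm.
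\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Background on percolation, including the Harris, BK and RSW inequalities, can be found in \cite{Gr}. We study critical bond percolation on $\ZZ^d$, $d\ge2$, and critical site percolation on the triangular lattice $\TT$. We draw $\TT$ as $\ZZ^2$ with parallel diagonals added, and the case $d=2$ includes both planar models. With $\|\cdot\|$ the supremum norm, put
\[
Q_n:=\{1,\dots,n\}^d,\qquad \La_r(v):=\{v'\in\ZZ^d:\|v'-v\|\le r\},\qquad\La_r:=\La_r(0).
\]
The clusters of a set $S$ are the components of the open subgraph induced on $S$. Let $M_n$ be the largest number of vertices in a cluster of $Q_n$. Write $\calC(v)$ for the cluster of $v$ in the whole lattice, and $\rad(v)$ for the largest distance from $v$ to a vertex of $\calC(v)$. We set $\pi(0):=1$ and
\[
\pi(r):=\PP(\rad(0)\ge r),\qquad \vartheta(s):=\PP(|\calC(0)|\ge s).
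\]
Finally, $\pi(r,R)$ is the probability that an open path joins $\La_r$ to a vertex of norm at least $R$. Two assumptions appear below.

\begin{assum}\label{a:arm}
There are $c>0$ and $\alpha<d$ such that $\pi(R)/\pi(r)\ge c(r/R)^\alpha$ for $1\le r\le R$.
\end{assum}

\begin{assum}\label{a:low}
Assumption \ref{a:arm} holds with some $\alpha<1$, and there are $c,C,\alpha'>0$ and $K_0\in\NN$ such that, for $1\le r\le R$ and $v\neq0$,
\[
\pi(r,R)\le C(r/R)^{\alpha'},\qquad \PP\big(0\lra v\text{ in }\La_{K_0\|v\|}\big)\ge c\,\pi(\|v\|)^2 .
\]
\end{assum}

Assumption \ref{a:arm} holds for $d=2$ \cite{BCKS} and for $d\ge11$ \cite{KN,FH}. For $d=3$, Assumption \ref{a:low} is part of a recent theorem of Guo, Li and Zeng \cite[Theorem 1.1]{GLZ}.

In our notation, the earlier bounds on the upper tail of $M_n$ read as follows.

\begin{thm}\label{t:old}
Suppose that Assumption \ref{a:arm} holds.
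\begin{enumerate}[(a)]
\item \emph{(Borgs, Chayes, Kesten and Spencer \cite[Proposition 6.3]{BCKS})} For all $x\ge0$ and $n\ge1$ we have $\PP(M_n\ge xn^d\pi(n))\le Ce^{-cx}$.
\item \emph{(Kiss \cite{Ki})} Suppose also that $\pi(k,l)\pi(l,m)\le C\pi(k,m)$ for $k\le l\le m$. Then for $1\le u\le n$
\[
\PP\big(M_n\ge Cn^d\pi(n/u)\big)\le Ce^{-cu^d}.
\]
For $d=2$, moreover, $\PP(M_n\ge n^2\pi(n/u))\ge ce^{-Cu^2}$.
\end{enumerate}
\end{thm}

In \cite{Ki} the first threshold in (b) has no factor $C$. This factor can be absorbed into $u$ when $\pi(R)/\pi(r)$ decays polynomially in $R/r$, as it does for $d=2,3$ and $d\ge11$.

We replace the two bounds in (b) by an asymptotic formula. A subadditivity argument (Lemma \ref{l:rate}) shows that
\begin{equation}\label{e:I}
I(\rho):=-\lim_{n\to\infty}n^{-d}\log\PP(M_n\ge\rho n^d),\qquad 0\le\rho<1,
\end{equation}
exists and is convex. Our first result says that this function, defined at fixed density, governs the whole upper tail, down to the typical size of $M_n$.

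\begin{thm}\label{t:sharp}
Let $d=2$, or let $d\ge3$ and suppose that Assumption \ref{a:low} holds. There is $\beta>0$, and for each $\rho_0<1$ there is $C$, such that for all $n\ge1$ and $0<\rho\le\rho_0$
\begin{equation}\label{e:sharp}
\big|\log\PP(M_n\ge\rho n^d)+n^dI(\rho)\big|\le C\big(1+n^dI(\rho)\big)^{1-\beta}.
\end{equation}
Moreover, $cr^{-d}\le I(\pi(r))\le Cr^{-d}$ for all $r\ge1$.
\end{thm}

Taking $\rho=\pi(n/u)$ covers the whole range $1\le u\le n$ of Theorem \ref{t:old}(b). On $\TT$ the rate function is determined near $0$ by one constant.

\begin{thm}\label{t:tri}
For site percolation on $\TT$ there is $\kappa\in(0,\infty)$ such that, for every $\lambda>0$,
\[
u^{-2}\log\PP\big(M_n\ge\lambda n^2\pi(n/u)\big)\longrightarrow-\kappa\lambda^{96/5}
\]
whenever $u\to\infty$ and $n/u\to\infty$. Furthermore, for all $x\ge1$,
\[
\limsup_{n\to\infty}\big|\log\PP\big(M_n\ge xn^2\pi(n)\big)+\kappa x^{96/5}\big|\le Cx^{96(1-\beta)/5}.
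\]
\end{thm}

In general dimension the relevant quantity turns out to be $\vartheta$ rather than $\pi$. Parts (a) and (c) below use neither assumption.

\begin{thm}\label{t:all}
Consider bond percolation on $\ZZ^d$, $d\ge2$.
\begin{enumerate}[(a)]
\item Let $n,s\in\NN$ be such that $k:=n^d\vartheta(s)/s\ge1$. Then
\[
\PP\big(M_n\ge Cn^d\vartheta(s)\big)\le e^{-k}.
\]
If in addition $\vartheta(s)\ge2\pi(n/3)$, then
\[
\PP\big(M_n\ge cn^d\vartheta(s)\big)\ge e^{-Ck\log(2s)}.
\]
\item Under Assumption \ref{a:arm} alone, $\PP(M_n\ge Cn^d\pi(n/u))\le e^{-u^d}$ for $1\le u\le n$.
\item We have $I(\rho)\le C\rho^3$ on $[0,1)$. For $d\ge11$ also $I(\rho)\ge c\rho^3$.
\end{enumerate}
\end{thm}

The main tool behind Theorem \ref{t:sharp} is the next result. It says that, even on a very unlikely event, the long clusters can be merged at a cost of lower order. Let
\[
W_n^\ve:=\#\{v\in Q_n:\rad(v)\ge\ve n\},
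\]
and let $\calG_n(x)$ be the event that some cluster of $Q_n$ has at least $x$ vertices and diameter at least $n/4$. Put $\nu:=1/(2d)$.

\begin{thm}\label{t:glue}
In the setting of Theorem \ref{t:sharp} there is $C_*\ge1$ with the following property. Let $n\ge2$, $0<\ve\le1/16$, $x>0$ and $z\ge1$, and put $n':=n+4\lfloor\ve n\rfloor$. If $\PP(W_n^\ve\ge x)\ge e^{-z}$, then
\[
\PP\big(\calG_{n'}((1-\ve)x)\big)\ge\exp\big(-z-\ve^{-C_*}z^{1-\nu}\big).
\]
\end{thm}

\begin{rems*}
\begin{enumerate}[i)]
\item It is observed in \cite{GLZ} that Kiss's upper bound holds for $d=3$. We know of no earlier matching lower bound there, even up to constants in the exponent. The proof of \cite[Theorem 1.1]{GLZ} quotes an estimate from a companion paper in preparation. We use that theorem only to verify Assumption \ref{a:low} on $\ZZ^3$. The planar results and Theorem \ref{t:all} depend on neither \cite{GLZ} nor \cite{Fe}.

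\item Camia, Conijn and Kiss \cite{CCK} constructed the scaling limit of the largest cluster on $\TT$. An exact tail constant for a related quantity, the planar Ising magnetization field, was obtained by Camia, Garban and Newman \cite{CGN}. For simulations of the tails of the largest cluster see \cite{ZXSD}.

\item If $\vartheta(s)=s^{-1/\delta+o(1)}$ with $0<\delta<\infty$, then Theorem \ref{t:all}(a) gives $I(\rho)=\rho^{\delta+1+o(1)}$ as $\rho\to0$, whether or not hyperscaling holds. For $d\ge11$ one has $\pi(r)\asymp r^{-2}$ and $\vartheta(s)\asymp s^{-1/2}$ \cite{BA,KN,FH}. So for $C\le u\le n/C$ the quantity $-\log\PP(M_n\ge n^d\pi(n/u))$ lies between $cn^{d-6}u^6$ and $Cn^{d-6}u^6\log(n/u)$. The order $u^d$ is thus not the true one in high dimensions.

\item We do not compute $\kappa$. For $4\le d\le10$ we have not been able to remove the logarithm in Theorem \ref{t:all}(a) unconditionally, and for $d\ge11$ we remove it only in the limit \eqref{e:I}.

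\item Several ingredients are borrowed. Lemma \ref{l:exp} combines tree splitting with the BK inequality, as Hutchcroft does in \cite{Hu}. Lemma \ref{l:feng} rests on Feng's path comparison \cite{Fe}; its proof is the one given for two targets in \cite[Lemma 2.1]{GLZ}. The second moment argument of Lemma \ref{l:hit} follows \cite[Section 2]{GLZ}. The planar case of Theorem \ref{t:glue} is the RSW construction also used in \cite{Ki}, and the change of measure in Theorem \ref{t:all}(c) goes back to Newman \cite{Ne}.
\end{enumerate}
\end{rems*}

\subsection*{Organization of the paper}
Section \ref{s:pre} contains an exponential moment bound, the construction of $I$, and two estimates on connections to paths. Theorem \ref{t:glue} is proved in Section \ref{s:glue}. We derive Theorems \ref{t:sharp} and \ref{t:tri} from it in Sections \ref{s:sharp} and \ref{s:tri}. Theorem \ref{t:all} is proved in Section \ref{s:all}.

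\section{Notation and preliminaries}\label{s:pre}

Positive constants $c,C$ may change from line to line. They depend only on the model, on the constants in the assumptions in force, and on $\rho_0$ where it is present. We write $f\asymp g$ for $cg\le f\le Cg$. Distances and diameters refer to $\|\cdot\|$. The boundary of a cube is its outermost layer of vertices, and the \emph{depth} of a vertex of the cube is its distance to that layer. Paths and connected sets need not be open unless we say so.

\subsection{Exponential moments}
Put $D:=2d+3$. All degrees are at most $D-1$.

\begin{lemma}\label{l:exp}
Let $R\subset\ZZ^d$ be finite, $s\in\NN$ and $r\in(0,\infty]$. Let $Z$ be the number of $v\in R$ for which $A_v:=\{|\calC(v)|\ge s\text{ or }\rad(v)\ge r\}$ occurs. Then for all $t\ge0$
\[
\log\EE e^{tZ}\le\frac{e^{Dts}-1}{s}\,\EE Z .
\]
\end{lemma}

\begin{proof}
Mark the vertices counted by $Z$. We construct vertex-disjoint open connected pieces, and in the $i$th piece a set $Y_i$ of at most $s$ marked vertices.

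A cluster with between $1$ and $s-1$ marks is a single piece, and $Y_i$ consists of all its marks. In a cluster with at least $s$ marks, take a finite rooted open tree containing them. Repeatedly cut off a minimal subtree of descendants with at least $s$ marks, until fewer than $s$ marks remain. These subtrees are the pieces, and $Y_i$ consists of any $s$ marks of the piece. By minimality a piece has at most $(D-1)s$ marks, so a cluster that yields $N\ge1$ pieces has at most $DNs$ marks. Hence $Z\le D\sum_i|Y_i|$.

The $i$th piece witnesses $A_v$ for each $v\in Y_i$. So if $X\subset\bigcup_iY_i$ has at most one point in each $Y_i$, the events $A_v$, $v\in X$, occur disjointly. With $\lambda:=(e^{Dts}-1)/s$ we get
\begin{align*}
e^{tZ}&\le\prod_i(1+\lambda s)^{|Y_i|/s}\le\prod_i(1+\lambda|Y_i|)\\
&\le\sum_{X\subset R}\lambda^{|X|}\mathbf 1\{A_v,\ v\in X,\text{ occur disjointly}\}.
\end{align*}
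By the BK inequality the last sum has mean at most $\prod_{v\in R}(1+\lambda\PP(A_v))\le e^{\lambda\EE Z}$.
\end{proof}

\begin{lemma}\label{l:scale}
Under Assumption \ref{a:arm} there are integers $s_L\asymp L^d\pi(L)$, $L\in\NN$, with the following property. Let $Z_L(R)$ be the variable of Lemma \ref{l:exp} with $s=s_L$ and $r=L$. For every $a>0$ there is $C(a)$ such that, for all $L$ and $R$,
\[
\log\EE\exp\big(aZ_L(R)/s_L\big)\le C(a)\,|R|\,L^{-d}.
\]
\end{lemma}

\begin{proof}
By Theorem \ref{t:old}(a) we can choose $s=s_L\asymp L^d\pi(L)$ with $s\ge2\EE M_{4L+1}$. Let $N_j$ be the number of clusters of $\La_{2L}$ with at least $j$ vertices, and let $q_j:=\PP(N_j\ge1)$. For $j\ge s$ we have $q_j\le1/2$, so $\EE N_j\le\sum_{i\ge1}q_j^i\le2q_j$ by BK. The expected number of vertices in clusters of $\La_{2L}$ of size at least $s$ is therefore
\[
s\,\EE N_s+\sum_{j>s}\EE N_j\le2\EE M_{4L+1}\le s.
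\]
Every $v\in\La_L$ with $|\calC(v)|\ge s$ and $\rad(v)<L$ is such a vertex. Thus $\PP(A_0)\le\pi(L)+s/|\La_L|\le C\pi(L)$, and Lemma \ref{l:exp} applies.
\end{proof}

\subsection{The rate function}

\begin{lemma}\label{l:rate}
The limit \eqref{e:I} exists. The function $I$ is bounded, nondecreasing, continuous and convex on $[0,1)$, and $I(0)=0$.
\end{lemma}

\begin{proof}
Let $J_n(x):=-\log\PP(M_n\ge x)$, and let $\overline I(\rho)$ and $\underline I(\rho)$ be the upper and lower limits of $n^{-d}J_n(\rho n^d)$. They are nondecreasing, bounded on $[0,1]$, and zero at $0$.

Place a grid of $\lfloor n/m\rfloor^d$ cubes of side $m$ in $Q_n$, and let $x_i\in[0,m^d]$. The $i$th cube has a vertex $v_i$ whose cluster in that cube has size at least $x_i$ with probability at least $m^{-d}e^{-J_m(x_i)}$. Join the $v_i$ of adjacent cubes by fixed paths of length at most $2dm$, and require these paths to be open. The Harris inequality gives
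\[
J_n\Big(\sum_ix_i\Big)\le\sum_i\big(J_m(x_i)+Cm\big).
\]
Let $n\to\infty$ and then $m\to\infty$. Taking all $x_i$ equal gives $\overline I(\rho)\le\underline I(\rho')$ for $\rho<\rho'$. Taking two values gives
\[
\overline I(\rho)\le(1-\lambda)\overline I(\rho_1)+\lambda\overline I(\rho_2)\quad\text{if }\lambda\in[0,1],\ \rho<(1-\lambda)\rho_1+\lambda\rho_2 .
\]
The case $\rho_2=1$ shows that $\overline I$ is locally Lipschitz on $[0,1)$. Hence it is convex and equal to $\underline I$ there.
\end{proof}

\subsection{Connections to paths}
This subsection is needed only for $d\ge3$.

\begin{lemma}\label{l:feng}
Consider independent bond percolation on a finite graph, with arbitrary edge probabilities in $[0,1]$. Let $A,T_1,\dots,T_k$ be sets of vertices, and let $o\notin A$ satisfy $\PP(o\lra A)>0$. Then
\[
\PP(o\lra T_i\text{ for all }i\mid o\lra A)\ge\min_\gamma\prod_{i=1}^k\tfrac16\PP(\gamma\lra T_i),
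\]
where $\gamma$ ranges over the deterministic paths from $o$ to $A$.
\end{lemma}

\begin{proof}
We first recall what is proved in \cite[Section 2]{Fe}. After replacing vertices by chains of edges of probability one, we may assume that all degrees are at most three, and that $o$ and the vertices of $A$ are leaves lying in no $T_i$. This preserves the left side and does not decrease the right side.

Given a path $\gamma$ from $o$ to $A$, let $S$ be its vertex set without the last vertex. Take percolation on the graph with the edges of $\gamma$ removed. Colour $A$ red, and colour the vertices of $S$ red or blue by independent fair coins. Let $\widehat\PP$ be the joint law, conditioned on there being no open path from a red to a blue vertex. By \cite[Lemmas 1 and 2]{Fe}, on $\{o\lra A\}$ one can select a random open path $\Gamma$ from $o$ to $A$ such that, given $\Gamma=\gamma$, the edges off $\gamma$ have the law they have under $\widehat\PP$. By \cite[Proposition 1]{Fe},
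\[
1-\widehat\PP(T_i\lra S)\le\big(1-\PP(T_i\lra\gamma)\big)^{1/3}.
\]

Let $R_i$ be the event that $T_i$ is connected to a red vertex of $S$. Given the edges, a cluster meeting $S$ is red with probability at least $1/2$. Hence $\widehat\PP(R_i)\ge\frac16\PP(T_i\lra\gamma)$, and it suffices to show that $\widehat\PP(\bigcap_iR_i)\ge\prod_i\widehat\PP(R_i)$.

Add two vertices $r^*,b^*$, and join each of them to each vertex of $S$ by an edge of probability $\lambda<1$. Condition on $b^*$ not being connected to $A\cup\{r^*\}$. By \cite[Theorem 2.1]{BHK}, increasing functions of the open edge cluster of $A\cup\{r^*\}$ are positively correlated under this conditioning. The events $\{T_i\lra r^*\}$ and their intersections are of this type. As $\lambda\uparrow1$, each vertex of $S$ has exactly one open new edge with probability tending to one, and the joint law of these events tends to that of the $R_i$ under $\widehat\PP$.
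\end{proof}

\begin{lemma}\label{l:hit}
Suppose that Assumption \ref{a:low} holds, and put $K_1:=4K_0+2$. If $r\in\NN$ and $\gamma,\gamma'$ are connected sets of diameter at least $r$ that meet $\La_r$, then $\PP(\gamma\lra\gamma'\text{ in }\La_{K_1r})\ge c$.
\end{lemma}

\begin{proof}
All connections in this proof are in $\La_{K_1r}$. Any two vertices of $\La_{2r}$ are connected with probability at least $c\pi(r)^2$. Choose $v_0\in\gamma\cap\La_r$, and $v_i\in\gamma$ with $\|v_i-v_0\|=i$ for $1\le i\le\lceil r/2\rceil$. For a set $T$, let $p_i:=\PP(v_i\lra T)$ and $X:=\#\{i:v_i\lra T\}$.

Suppose that $v_i$ and $v_j$ are both connected to $T$. Either the two connections occur disjointly, or there are three edge-disjoint open paths from some vertex to $v_i$, $v_j$ and $T$. That vertex is at distance at least $|i-j|/2$ from $v_i$ or from $v_j$. By BK,
\[
\PP(v_i\lra T,\ v_j\lra T)\le p_ip_j+(p_i+p_j)\,\pi(|i-j|/2).
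\]
Since $\alpha<1$, we have $\sum_{j=0}^r\pi(j/2)\le Cr\pi(r)$. So $\EE X^2\le(\EE X)^2+Cr\pi(r)\EE X$, and by Cauchy--Schwarz
\[
\PP(\gamma\lra T)\ge c\min\big\{1,\ \min_ip_i/\pi(r)\big\}.
\]
Taking $T=\{v\}$ gives $\PP(\gamma\lra v)\ge c\pi(r)$ for all $v\in\La_{2r}$. Now apply the same inequality to $\gamma'$, with $T=\gamma$.
\end{proof}

\section{Proof of Theorems \ref{t:sharp}--\ref{t:glue}}

\subsection{Proof of Theorem \ref{t:glue}}\label{s:glue}
Put $r:=\lfloor\ve n\rfloor$. We work in the translate $Q':=\{1-2r,\dots,n+2r\}^d$ of $Q_{n'}$. As $\ve\le1/16$, constants can be absorbed into powers of $1/\ve$. If $n$ is at most a fixed power of $1/\ve$, it is enough to open all of $Q'$. So we may assume that $\ve^2n$ exceeds any given constant.

\smallskip\noindent\emph{The planar case.}
Let $\ell:=\lfloor r/10\rfloor$, and consider the $2\ell\times\ell$ and $\ell\times2\ell$ rectangles in $Q'$ with corners in $\ell\ZZ^2$. By RSW and Harris, with probability at least $e^{-C\ve^{-2}}$ all of them have an open crossing in the long direction. The crossings then lie in one cluster of $Q'$, of diameter at least $n$. Every path from a vertex of $Q_n$ to distance $r$ meets this cluster, so it contains all the vertices counted by $W_n^\ve$. One more application of the Harris inequality finishes the proof.

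\smallskip
Now let $d\ge3$. We shall freeze the configuration outside a system of corridors and merge the clusters through the corridors. Put
\[
K:=\lceil d/\ve\rceil,\qquad w:=\lfloor r/(6K)\rfloor,\qquad m:=6Kw\le r .
\]
Then $w$ is large and $n/w\le C\ve^{-2}$. Partition $\ZZ^d$ into a grid of cubes of side $m$, called cells. Let $Y$ be the set of vertices counted by $W_n^\ve$ that have depth at least $3w$ in their cell. Among the $K$ shifts of the grid by multiples of $6w(1,\dots,1)$, at most $d$ give a particular vertex depth less than $3w$. We can therefore fix a grid for which
\begin{equation}\label{e:Y}
\PP\big(|Y|\ge(1-\ve)x\big)\ge e^{-z}/K .
\end{equation}
Keep only the cells that meet $Q_n$. They form a box at distance more than $r$ from the complement of $Q'$. Let $F(h)$ and $\Sigma(h)$ be the sets of their vertices of depth at least $h$ and exactly $h$. For $h\le3w$, each vertex of $Y$ is connected to $\Sigma(h)$ in $F(h)$.

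\smallskip\noindent\emph{Step 1: there are few clusters to merge.}
Let $\calN$ be the number of clusters of $F(2w)$ that meet both $F(3w)$ and $\Sigma(2w)$. We claim that, if $C_1$ is large and $k:=\lceil\ve^{-C_1}z^{1-1/d}\rceil$, then
\begin{equation}\label{e:N}
\PP(\calN\ge k)\le e^{-z}/(2K).
\end{equation}
Fix $K_2\in\NN$ such that $\pi(g,K_2g)\le1/2$ for all $g\in\NN$. Put $q:=\lceil z^{1/d}\rceil$ and $g:=\lfloor w/(10K_2q)\rfloor$. If $g=0$, then
\[
\calN\le|\Sigma(2w)|\le C(n/w)^dw^{d-1}\le C(n/w)^dq^{d-1}<k .
\]

Suppose that $g\ge1$. On each of the surfaces $\Sigma(2w+5K_2gi)$, $1\le i\le q$, choose a maximal set of vertices at mutual distances larger than $g$. Each set has at most $H:=C(n/w)^dq^{d-1}$ elements. For a chosen vertex $v$, let $N_v$ be the largest number of disjoint open paths from $\La_g(v)$ to the boundary of $\La_{K_2g}(v)$. A cluster counted by $\calN$ meets all $q$ surfaces and has diameter at least $w$. Hence $\sum_vN_v\ge q\calN$.

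By BK, $\PP(N_v\ge j)\le2^{-j}$. The chosen vertices are $g$-separated, so the $N_v$ split into a bounded number of families of independent variables. H\"older's inequality gives $\EE\exp(c\sum_vN_v)\le e^{qH}$ for small $c$. Thus $\PP(\calN\ge k)\le e^{-q(ck-H)}$. For large $C_1$ we have $ck\ge2H$, and $qk\ge\ve^{-C_1}z$, so \eqref{e:N} follows.

\smallskip\noindent\emph{Step 2: a layer that the clusters cross disjointly.}
Put $b:=\lfloor w/k\rfloor$, which may be $0$, and $h_j:=2w-jb\ge w$ for $0\le j\le k$. Suppose that $|Y|\ge(1-\ve)x$ and $\calN<k$. The number of clusters of $F(h_j)$ that meet $Y$ is nonincreasing in $j$, and it lies between $1$ and $k-1$. So it takes the same value at $j$ and $j+1$ for some $j<k$. By \eqref{e:Y} and \eqref{e:N}, we can fix $j$ so that the event $E$ on which all this happens has probability at least $e^{-z}/(2Kk)$.

Write $F:=F(h_j)$ and $\Sigma:=\Sigma(h_{j+1})$. Let $\bP$ be the law of percolation on $Q'$ given the edges with both ends in $F$. It is a product measure, and these edges determine $\calN$. If $\calN<k$, fewer than $k$ clusters of $F$ meet both $F(3w)$ and $\Sigma(2w)$. Pick one vertex in each of them. Call a set $X$ of these vertices \emph{heavy} if their clusters in $F$ have at least $(1-\ve)x$ vertices in total.

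On $E$ there is a heavy set whose vertices lie in different clusters of $F(h_{j+1})$, each of which meets $\Sigma$. The BK inequality for $\bP$ gives
\begin{equation}\label{e:BK}
\frac{e^{-z}}{2Kk}\le2^k\,\EE\Big[\mathbf 1_{\{\calN<k\}}\max_{X\text{ heavy}}\prod_{o\in X}\bP(o\lra\Sigma)\Big],
\end{equation}
where an empty maximum is $0$.

\smallskip\noindent\emph{Step 3: merging.}
We claim that there is $\eta\le1$, with $\log(1/\eta)\le C(n/w+\log(2k))$, such that for every frozen configuration and every nonempty $X\subset F$
\begin{equation}\label{e:merge}
\bP\big(X\text{ lies in one cluster of diameter}\ge n'/4\big)\ge\prod_{o\in X}\eta\,\bP(o\lra\Sigma).
\end{equation}
Together with \eqref{e:BK} this gives $\PP(\calG_{n'}((1-\ve)x))\ge(\eta/2)^ke^{-z}/(2Kk)$. The theorem follows, since $k\log(2/\eta)\le\ve^{-C}z^{1-1/d}\log(2z)$.

For $v\in Q'$ let $\Delta(v)$ be the distance from $v$ to $F\cup(\ZZ^d\setminus Q')$, and put
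\[
\ell(v):=\lfloor\Delta(v)/(K_1+1)\rfloor,\qquad B(v):=\La_{\ell(v)}(v).
\]
Let $o\in F$ and suppose that $\ell(v)\ge1$. Then $\La_{K_1\ell(v)}(v)\subset Q'\setminus F$, and every path from $o$ to $B(v)$ has diameter at least $\ell(v)$. By Lemma \ref{l:hit} and Lemma \ref{l:feng} with one target,
\begin{equation}\label{e:star}
\bP(o\lra T)\ge c\,\bP(o\lra B(v))
\end{equation}
for every connected $T\subset Q'$ of diameter at least $\ell(v)$ that meets $B(v)$.

A \emph{move} from $v\in Q'$ changes one coordinate by at most $\max\{1,\ell(v)\}$ and ends at some $v'\in Q'\setminus F$. For any move,
\begin{equation}\label{e:move}
\bP(o\lra B(v'))\ge c\,\bP(o\lra B(v)).
\end{equation}
If $\ell(v)\ge2$, this is \eqref{e:star} with $T=B(v')$, because $2\ell(v')\ge\ell(v)$. If $\ell(v)\le1$, it follows from the Harris inequality on opening the boundedly many edges in $B(v)\cup\{v'\}$, none of which is frozen.

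Fix $o_1\in X$. Let $v_*$ be a corner of the box formed by the cells, chosen at distance at least $(n-1)/2$ from $o_1$. Each $v\in\Sigma$ has $\Delta(v)=b$. Go from $v$ straight to the nearest face of its cell. After a distance $\tau$ we have $\Delta\ge\min\{w,b+\tau\}$, and $b+1>w/k$, so this takes at most $C\log(2k)$ moves. On the cell boundaries $\Delta\ge w$, so at most $Cn/w$ further moves along them reach $v_*$. Also, $\Sigma$ is covered by at most $C(n/(b+1))^d\le C(kn/w)^d$ of the sets $B(v)$, $v\in\Sigma$. By \eqref{e:move} and a union bound,
\begin{equation}\label{e:hub}
\bP(o\lra B(v_*))\ge e^{-C(n/w+\log(2k))}\,\bP(o\lra\Sigma)\qquad(o\in F).
\end{equation}

Finally, apply Lemma \ref{l:feng} with source $o_1$, with $A=B(v_*)$, and with the other points of $X$ as targets. For any path $\gamma$ from $o_1$ to $B(v_*)$, inequality \eqref{e:star} gives $\bP(o\lra\gamma)\ge c\,\bP(o\lra B(v_*))$. Hence $X$ lies in one cluster meeting $B(v_*)$ with probability at least $\prod_{o\in X}c\,\bP(o\lra B(v_*))$. Such a cluster has diameter at least $(n-1)/2-w\ge n'/4$. Now \eqref{e:hub} yields \eqref{e:merge}. \qed

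\subsection{Proof of Theorem \ref{t:sharp}}\label{s:sharp}
We begin by iterating Theorem \ref{t:glue}, to pass from one finite box to the limit \eqref{e:I}.

\begin{lemma}\label{l:iter}
Let $n,\ve,x,z$ be as in Theorem \ref{t:glue}, with $\PP(W_n^\ve\ge x)\ge e^{-z}$. Then
\[
n^dI\big(e^{-C\ve}x/n^d\big)\le z\exp\big(C\ve^{-C_*}z^{-\nu}\big).
\]
\end{lemma}

\begin{proof}
Let $\ve_j:=\ve/(j+1)^2$ and $(n_0,x_0,z_0):=(n,x,z)$. Define $n_j':=n_j+4\lfloor\ve_jn_j\rfloor$ and
\[
n_{j+1}:=2n_j',\quad x_{j+1}:=2^d(1-\ve_j)x_j,\quad z_{j+1}:=2^dz_j\big(1+\ve_j^{-C_*}z_j^{-\nu}\big).
\]
If $\PP(W_{n_j}^{\ve_j}\ge x_j)\ge e^{-z_j}$, then Theorem \ref{t:glue} gives
\begin{equation}\label{e:step}
\PP\big(\calG_{n_j'}(2^{-d}x_{j+1})\big)\ge\exp(-2^{-d}z_{j+1}).
\end{equation}
Every vertex of the cluster in this event has $\rad\ge n_j'/8\ge\ve_{j+1}n_{j+1}$. Using $2^d$ independent copies of the event in $Q_{n_{j+1}}$, we get $\PP(W_{n_{j+1}}^{\ve_{j+1}}\ge x_{j+1})\ge e^{-z_{j+1}}$. So \eqref{e:step} holds for all $j$. Since $z_i\ge2^{di}z$ and $n_i\ge2^in$,
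\begin{align*}
\frac{x_j}{n_j^d}&\ge\frac x{n^d}\prod_{i\ge0}\frac{1-\ve_i}{(1+4\ve_i)^d}\ge e^{-C\ve}\frac x{n^d},\\
\frac{z_j}{n_j^d}&\le\frac z{n^d}\prod_{i\ge0}\big(1+\ve_i^{-C_*}2^{-i/2}z^{-\nu}\big)\le\frac z{n^d}\exp\big(C\ve^{-C_*}z^{-\nu}\big).
\end{align*}
Let $j\to\infty$ in \eqref{e:step}.
\end{proof}

\noindent\emph{The order of $I$.}
Assumption \ref{a:arm} holds in our setting. By RSW for $d=2$, and by Assumption \ref{a:low} otherwise, we also have $\pi(R)/\pi(r)\le C(r/R)^{\alpha'}$ for some $\alpha'>0$. For $\rho\in(0,1)$, let $L(\rho)$ be the least $L\in\NN$ with $\pi(L)\le\rho$. These two bounds show that $\pi(L(\rho))\asymp\rho$ and $L(\pi(r))\asymp r$. They also show that changing $\rho$ by a bounded factor changes $L(\rho)$ by a bounded factor.

We have $\EE W_n^{1/16}\ge n^d\pi(n)$. Lemma \ref{l:scale} with $L=\lceil n/16\rceil$ bounds the second moment by $C(n^d\pi(n))^2$. So $\PP(W_n^{1/16}\ge n^d\pi(n)/2)\ge c$, and Lemma \ref{l:iter} gives $I(c\pi(n))\le Cn^{-d}$.

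In the other direction, $M_n\le Z_L(Q_n)$ whenever $M_n\ge s_L$. So Lemma \ref{l:scale} gives $I(\rho)\ge\rho/s_L-CL^{-d}$ for every $L$, and we take for $L$ a large constant multiple of $L(\rho)$. Altogether,
\begin{equation}\label{e:order}
I(\rho)\asymp L(\rho)^{-d}\qquad(0<\rho<1).
\end{equation}
This proves the last assertion of the theorem. Fix $\eta_0\in(0,1/2)$ with $(1+2\eta_0)\rho_0<1$. By convexity and \eqref{e:order}, for $\rho\le\rho_0$ and $|\eta|\le\eta_0$,
\begin{equation}\label{e:reg}
|I((1+\eta)\rho)-I(\rho)|\le\frac{|\eta|}{\eta_0}I((1+2\eta_0)\rho)\le C|\eta|I(\rho).
\end{equation}

For the rest of the proof put
\[
L:=L(\rho),\qquad y:=n^dI(\rho),\qquad\beta:=\frac\nu{2C_*+1},\qquad\ve:=y^{-\beta}.
\]
Note that $y\asymp(n/L)^d\asymp\rho n^d/s_L$. It suffices to prove \eqref{e:sharp} when $y\ge y_0$, for a large constant $y_0$. Indeed, for smaller $y$ we only need the probability to be bounded below. This follows by raising $\rho$ until $y=y_0$, unless $n^dI(\rho_0)<y_0$, in which case $n$ is bounded.

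\smallskip\noindent\emph{The upper bound.}
Apply Lemma \ref{l:iter} with $x=\rho n^d$ and with $z$ the larger of $y/2$ and $-\log\PP(W_n^\ve\ge x)$. By \eqref{e:reg} we get $(1-C\ve)y\le(1+C\ve)z$. In particular $z>y/2$, and so
\begin{equation}\label{e:Wup}
\PP(W_n^\ve\ge\rho n^d)\le e^{-(1-C\ve)y}.
\end{equation}
Suppose that $M_n\ge\rho n^d>W_n^\ve$. Then a largest cluster has diameter less than $2\ve n$. It lies in one of $C\ve^{-d}$ fixed cubes $R$ of side at most $C\ve n$, and $Z_L(R)\ge\rho n^d$ for that cube. By Lemma \ref{l:scale}, this has probability at most
\[
C\ve^{-d}\exp\big(-cay+C\,C(a)\ve^dy\big).
\]
This is at most $e^{-2y}$ if first $a$ and then $y_0$ are chosen large. Hence $\PP(M_n\ge\rho n^d)\le e^{-(1-C\ve)y}$.

\smallskip\noindent\emph{The lower bound.}
Put $K:=\lceil1/\ve\rceil$ and $m:=\lfloor(1-4\ve)n/K\rfloor$. Since $\beta\le1/(6d)$ and $y$ is large, $Km\ge(1-5\ve)n$ and $\ve m\ge L$. Let $\mu m^d$ be the number of vertices of $Q_m$ of depth at least $\ve m$, so that $\mu\ge1-C\ve$. Let $U$ be the number of these vertices that are connected in $Q_m$ to its boundary. Put
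\[
\phi(j):=-\log\PP(U\ge j),\qquad j=0,1,\dots,\mu m^d,
\]
and let $\psi$ be the greatest convex minorant of $\phi$ on $[0,\mu m^d]$. It is piecewise linear and nondecreasing, and $\psi(0)=0$. We claim that
\begin{equation}\label{e:env}
\psi\big((1-\ve)\mu\sigma m^d\big)\le m^dI(\sigma)+\log(1/\ve)\qquad(0<\sigma<1).
\end{equation}

Let $\xi\mapsto t\xi-b$, with $t,b\ge0$, be a supporting line of $\psi$ at the point in \eqref{e:env}. Then $\PP(U>\xi)\le e^{b-t\xi}$ for all $\xi\ge0$, and integration gives $\EE e^{(1-\ve)tU}\le e^b/\ve$. Suppose that $M_N\ge\sigma N^d>m^d$, and average over the $m^d$ grids of cubes of side $m$. For one of them, the copies of $U$ in the cubes meeting $Q_N$ sum to at least $\mu\sigma N^d$. These copies are independent, so
\[
\PP(M_N\ge\sigma N^d)\le m^de^{-(1-\ve)t\mu\sigma N^d}(e^b/\ve)^{(N/m+2)^d}.
\]
Letting $N\to\infty$ proves \eqref{e:env}.

Put $x_0:=\rho n^d/((1-\ve)K^d)=(1+O(\ve))\rho m^d$. We have $K^d\log(1/\ve)\le\ve y$. So \eqref{e:env} and \eqref{e:reg} give
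\[
\psi(x_0)\le(1+C\ve)K^{-d}y,\qquad\psi\big((1+\eta_0/2)x_0\big)\le CK^{-d}y .
\]
By the second bound, the right derivative of $\psi$ at $x_0$ is at most $a/s_L$ for a constant $a$. Let $x_-\le x_0<x_+$ be the ends of the corresponding linear piece, so that $\psi(x_\pm)=\phi(x_\pm)$. By convexity, $\phi(x_+)\le ax_+/s_L$. On the other hand $U\le Z_L(Q_m)$, so Lemma \ref{l:scale} gives $\phi(x_+)\ge2ax_+/s_L-CK^{-d}y$. Together these imply $\phi(x_+)\le CK^{-d}y$.

Write $x_0=\lambda x_++(1-\lambda)x_-$, and divide $Q_{Km}$ into $K^d$ cubes of side $m$. Require the copy of $U$ to be at least $x_+$ in $\lceil\lambda K^d\rceil$ of them, and at least $x_-$ in the others. Every vertex counted has $\rad\ge\ve m$. Therefore
\begin{equation}\label{e:Wlow}
\PP\Big(W_{Km}^{\ve/K}\ge\frac{\rho n^d}{1-\ve}\Big)\ge e^{-K^d\psi(x_0)-\phi(x_+)}\ge e^{-(1+C\ve)y}.
\end{equation}
Apply Theorem \ref{t:glue} to this event. The enlarged box has side at most $n$, and the additional term in the exponent is at most $C\ve^{-2C_*}y^{1-\nu}=C\ve y$. Thus $\PP(M_n\ge\rho n^d)\ge e^{-(1+C\ve)y}$. As $\ve y=y^{1-\beta}$, this proves \eqref{e:sharp}. \qed

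\subsection{Proof of Theorem \ref{t:tri}}\label{s:tri}
We use two results of Garban, Pete and Schramm \cite[Proposition 4.9 and Section 5.1, Theorem 5.1]{GPS}. Let $\tilde\pi(n)\asymp\pi(n)$ be their one-arm probability, which is defined in the equilateral embedding of $\TT$. First, $\tilde\pi(\lambda n)/\tilde\pi(n)\to\lambda^{-5/48}$ for each $\lambda>0$; the exponent is from \cite{LSW}. Second, let $\mathcal A$ be an annulus with piecewise smooth boundary. Then the number of sites in the inner face of $n\mathcal A$ that are connected to its outer boundary, divided by $n^2\tilde\pi(n)$, converges in law.

Both statements also hold with $\pi$ in place of $\tilde\pi$. To see this, take $\mathcal A=[-1,1]^2\setminus(-\ve,\ve)^2$ in our coordinates. The normalized counts are uniformly integrable by Lemma \ref{l:scale}, so their means converge. Each site counted has a connection probability between $\pi((1+2\ve)n)$ and $\pi((1-2\ve)n)$. It follows that the upper and lower limits of $\pi(n)/\tilde\pi(n)$ differ by a factor $1+O(\ve)$, and so they coincide. In particular, for each $\lambda>0$,
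\begin{equation}\label{e:L}
L(\lambda\pi(r))\sim\lambda^{-48/5}r\qquad(r\to\infty).
\end{equation}

Let $V_n$ be the number of sites of $Q_n$ connected to the boundary of the concentric box of side $3n$. Then $V_n/n^2\pi(n)$ converges in law to some $V$. When $n^2I(\rho)$ is large, \eqref{e:sharp} holds with $V_n$ in place of $M_n$. The upper bound follows from \eqref{e:Wup}, since $V_n\le W_n^\ve$. The lower bound follows from \eqref{e:Wlow} and the planar construction of Section \ref{s:glue}, with the rectangles now covering the box of side $3n$.

Put $g(\rho):=L(\rho)^2I(\rho)$, so that $g\asymp1$ by \eqref{e:order}. Let $x$ be large and not an atom of $V$, and put $\rho_n:=x\pi(n)$. By \eqref{e:L}, as $n\to\infty$,
\[
-\log\PP\big(V_n\ge xn^2\pi(n)\big)=x^{96/5}\big(g(\rho_n)+o(1)+O(x^{-96\beta/5})\big).
\]
The left side converges. So the upper and lower limits of $g(\rho_n)$ differ by at most $Cx^{-96\beta/5}$. Since $\rho_{n+1}/\rho_n\to1$, it follows from \eqref{e:reg} and \eqref{e:L} that these are also the upper and lower limits of $g(\rho)$ as $\rho\to0$, which do not depend on $x$. Letting $x\to\infty$ shows that $g(\rho)$ converges to some $\kappa\in(0,\infty)$. Hence
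\[
I(\lambda\pi(r))\sim\kappa\lambda^{96/5}r^{-2}\qquad(r\to\infty).
\]
Inserting this in \eqref{e:sharp}, with $r=n/u$ or $r=n$, proves both assertions. \qed

\subsection{Proof of Theorem \ref{t:all}}\label{s:all}

\emph{Upper bounds in (a) and (b).}
Use Lemma \ref{l:exp} with $R=Q_n$, $r=\infty$ and $t=1/(Ds)$. For $x\ge s$ it gives
\begin{equation}\label{e:gen}
\PP(M_n\ge x)\le\PP(Z\ge x)\le\exp\Big(-\frac x{Ds}+\frac{2n^d\vartheta(s)}s\Big).
\end{equation}
The choice $x=3Dn^d\vartheta(s)$ proves the first bound in (a). Part (b) follows in the same way from Lemma \ref{l:scale}, with $L=\lceil n/u\rceil$ and $a=1$.

\smallskip\noindent\emph{Lower bound in (a).}
We need the following known estimate (see \cite{KN,Ce}): for $v\neq v'$,
\begin{equation}\label{e:2pt}
\PP\big(v\lra v'\text{ in }\La_{3\|v-v'\|}(v)\big)\ge c\|v-v'\|^{-2d(d-1)}.
\end{equation}
We recall the argument. At criticality $\sum_{\|v\|=r}\PP(0\lra v\text{ in }\La_r)\ge c$ for all $r$ \cite{DT}, so some term is at least $cr^{1-d}$. Reflection in the face containing that $v$, the Harris inequality and symmetry give $\PP(0\lra2re_i\text{ in }\La_{3r})\ge cr^{2-2d}$. Now adjust the coordinates one at a time, with an extra edge where parity requires it.

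Put $\rho:=\vartheta(s)$. We may assume that $n\ge100$. Let $R$ be a cube of side $\lceil n/10\rceil$ in the middle of $Q_n$. Let $Z'$ be the number of $v\in R$ with $|\calC(v)|\ge s$ and $\rad(v)<n/3$. The clusters of these vertices lie in $Q_n$. We have $\EE Z'\ge\rho|R|/2$ and $Z'\le|R|$, so $\PP(Z'\ge\rho|R|/4)\ge\rho/4$.

Let $j:=\min\{\lceil k\rceil,|R|\}$. On the last event, some $j$ or fewer of these clusters contain at least $\rho|R|/4$ vertices in total. Indeed, take all of them if there are at most $j$, and any $\lceil k\rceil$ of them otherwise. Consequently there is a deterministic $X\subset R$ with $|X|=j$ for which the increasing event
\[
\{\text{at least }\rho|R|/4\text{ vertices are connected to }X\text{ in }Q_n\}
\]
has probability at least $\frac\rho4\binom{|R|}j^{-1}\ge\frac\rho4(e|R|/j)^{-j}$.

Order $X$ along a Hamiltonian path of $R$. The distances between consecutive points sum to at most $|R|-1$, so their product is at most $(|R|/j)^j$. By \eqref{e:2pt} and Harris, $X$ lies in one cluster of $Q_n$ with probability at least $(2|R|/j)^{-Cj}$. We have $j\le2k$ and $|R|/j\le s/\rho$. So the Harris inequality gives
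\[
\PP(M_n\ge\rho|R|/4)\ge(2s/\rho)^{-Ck}.
\]
It remains to note that $\rho\ge cs^{-2d(d-1)}$ by \eqref{e:2pt}.

\smallskip\noindent\emph{Part (c).}
For $d\ge11$ we have $\vartheta(s)\le Cs^{-1/2}$ \cite{BA,FH}. Taking $s$ to be a large multiple of $\rho^{-2}$ in \eqref{e:gen} gives $I(\rho)\ge c\rho^3$.

For the other bound, let $d\ge2$ and $p=p_c+\ve$ with $\ve$ small. Then $\lambda:=\PP_p(0\lra\infty)\ge c\ve$ \cite{DT}. Let $V$ now be the number of vertices connected in $Q_n$ to its boundary, and let $E:=\{V\ge\lambda n^d/2\}$. As $n\to\infty$ we have $\EE_pV\sim\lambda n^d$, and $\PP_p(E)\to1$ by the ergodic theorem.

Exploring the clusters of the boundary determines $E$ and reveals at most $2dV$ edges. By the chain rule, the law of this exploration under $\PP_p$ has relative entropy at most $C\ve^2\EE_pV$ with respect to its law under $\PP$. Hence
\[
-\PP_p(E)\log\PP(E)\le C\ve^2\EE_pV+\log2 .
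\]
Opening all edges in the boundary of $Q_n$ costs a further factor $e^{-Cn^{d-1}}$ and makes $M_n\ge V$. So $I(\lambda/2)\le C\ve^2\lambda$. By convexity $I(\rho)/\rho$ is nondecreasing, and therefore $I(c\ve/2)\le C\ve^3$. As $I$ is bounded, this proves (c). \qed

\end{document}
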